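\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Optimal Disclosure with Informed Agents\\ and Adversarial Coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A designer wishes to protect a regime from agents who hold private signals and who play the equilibrium that is worst for her. Existing solutions either restrict her to public announcements or assume that the agents are uninformed. We solve the problem without either restriction. A cutoff test, accompanied by an almost uninformative private index, comes arbitrarily close to the optimum, and observing the agents' signals would not help the designer. When signals are precise, the gain from design is proportional to the square root of the noise. In the canonical game, the best public policy secures the fraction $\sqrt{\pi}/2$ of this gain in the limit.
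\end{abstract}

\section{Introduction}

Policymakers often address audiences that already have opinions of their own. Creditors have studied a bank before its stress test is published, speculators follow a currency before the central bank speaks, and suppliers know something about a troubled firm before its management reassures them. In each case, whoever withdraws imposes an \emph{externality} on those who stay. Fear of withdrawals can then bring down an institution that would otherwise survive.

Disclosure can limit the damage, but a prudent policymaker cannot count on her audience to select the equilibrium she likes. This raises our central question: what can she \emph{guarantee} if she may send any messages at all, while her listeners hold information that she cannot see?

We study this question in a global game of regime change. A continuum of agents receive noisy signals about a fundamental $\theta$ and decide whether to attack. The designer commits to a disclosure policy and evaluates it at the equilibrium with the largest attack. Private messages make the agents' types multidimensional, so equilibria under a general policy need not have a threshold form.

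Nevertheless, the answer involves only a one-dimensional family of linear constraints (Theorem \ref{thm:main}). Take the agents whose signals lie below some level, and let them abandon the attack one after another. Their total expected payoff, counted over the states in which the regime is saved, must be nonnegative. Up to closure, these conditions describe everything that can be guaranteed. If the designer values stronger regimes weakly more, the optimum is an explicit cutoff (Theorem \ref{thm:cutoff}).

The implementing policy announces a grade, pass or fail. After a pass, it gives each agent a noisy reading of a random index that is slightly \emph{biased} upward for the strongest regimes. An arbitrarily small bias suffices.

We then measure the cost of speaking only in public. It is strictly positive whenever the optimal cutoff sacrifices some viable regimes (Proposition \ref{prop:public}). In the canonical game with small noise $\sigma$, the gain over silence is of order $\sqrt\sigma$. A public cutoff test obtains a vanishing share of this gain. A randomized public test obtains the share $\sqrt\pi/2\approx0.886$, and no public policy obtains more (Theorem \ref{thm:noise}). This share does not depend on the prior, the noise distribution or the cost of supporting the regime.

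\subsection{Related Literature}

The underlying game comes from \citet{CvD} and \citet{MS98,MS03}. Adversarial information design, studied in general terms by \citet{MPT}, has been applied to it along two lines.

The first keeps the private signals and considers public disclosure. \citet{GH} study cutoff announcements. \citet{IP} allow arbitrary public policies. They show that the optimum coordinates all agents on one action, give conditions for it to be a pass/fail test, and find that it need not be a cutoff. Their supplementary material shows that discriminatory messages can help. We determine the optimum over all such messages, and we also obtain the first-order value of the best public policy when signals are precise.

The second line allows arbitrary messages but removes the private signals. \citet{LSZ} solve the regime-change problem in that setting. \citet{MOT24} characterize implementation in finite binary-action supermodular games by sequential obedience and, in potential games, by coalitional conditions. \citet{MOT22} implement the optimum for a continuum of players with a global game. When signals are uninformative, our cutoff reduces to their zero-expected-potential condition. To our knowledge, the problem with both private signals and unrestricted messages has remained unsolved.

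Several of our tools have earlier sources. The upper bound is a potential argument in the tradition of \citet{KM}, \citet{Ui} and \citet{MOT24}. The slowly decaying index adapts constructions of \citet{Rub}, \citet{OT} and \citet{MOT24}. Summing payoffs over marginal types follows \citet{FMP} and \citet{SS}. The new steps are to show that a single index works for a continuum of unobserved types, and that only coalitions defined by a signal threshold matter.

Two other papers give the designer different instruments. \citet{BZ} let her test the regime repeatedly over time. \citet{KMY} consider finitely many players whose types she observes. They show that she can use the types to encrypt private messages in a public one, and that access to the types can be valuable. In our large population with conditionally independent signals, such access adds nothing to private messages.

Section \ref{sec:model} presents the model, and Section \ref{sec:private} solves it. Section \ref{sec:public} compares private and public policies. Section \ref{sec:ext} discusses applications and extensions, and Section \ref{sec:conc} concludes. Proofs are in the Appendix.

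\section{The Model}\label{sec:model}

\subsection{Environment}

There is a designer (she) and a unit continuum of agents (he). Each agent either \emph{attacks} or \emph{supports} a regime. Attacking pays zero. Supporting pays $u(\theta,n)$, where $n\in[0,1]$ is the mass of attackers. The fundamental $\theta$ has distribution $F$ with a positive density $f$ on $\R$. The regime \emph{survives} if $u(\theta,n)>0$. Define the potential
\[
\Psi(\theta,q)=\int_0^q u(\theta,n)\,dn .
\]

\begin{assumption}\label{ass:u}
(i) The function $u$ is bounded, nondecreasing in $\theta$, and nonincreasing and right-continuous in $n$.
(ii) We have $u(\theta,0)>0$ if and only if $\theta>0$, and $u(\theta,1)>0$ if and only if $\theta>1$.
(iii) If $0<\theta<\theta'$ and $\Psi(\theta,q)<0$, then $\Psi(\theta,q)<\Psi(\theta',q)$.
\end{assumption}

The \emph{canonical game} is
\begin{equation}\label{eq:canon}
u(\theta,n)=\1_{\theta>n}-c,\qquad c\in(0,1).
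\end{equation}
The assumption also allows the gain under survival to rise with $\theta$, and the loss under collapse to fall with $\theta$. Part (iii) is automatic when $u$ is strictly increasing in $\theta$. We write $\|\cdot\|$ for the supremum norm.

Each agent observes a signal $x\in\R$. Given $\theta$, signals are i.i.d.\ with density $p(x|\theta)$. We write $P(B|\theta)$ for the probability of a set $B$, and $P(k|\theta)$ for that of $(-\infty,k]$.

\begin{assumption}\label{ass:p}
The density $p$ is positive, bounded and continuous. It has the monotone likelihood ratio property (MLRP): $p(x'|\theta)/p(x|\theta)$ is nondecreasing in $\theta$ whenever $x'>x$.
\end{assumption}

The designer receives $v(\theta)$ if the regime survives and zero otherwise, where $v$ is bounded, measurable and nonnegative.

A \emph{policy} specifies an aggregate state $\omega$, consisting of $\theta$ and the designer's common randomization. It also specifies the joint law, given $\omega$, of an agent's signal $x$ and message $m$. The marginal of $x$ must be $P(\cdot|\theta)$, and all spaces are standard Borel. As usual, we identify this conditional law with the distribution across agents. A message may include the agent's name, so policies can treat agents asymmetrically.

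A policy is \emph{private} if $m$ and $x$ are independent given $\omega$. These are the policies available to a designer who does not observe signals. A private policy is \emph{public} if $m$ is a function of $\omega$.

Events unfold in the following order:
\begin{enumerate}
\item The designer publicly commits to a policy.
\item The state $\omega$ is drawn, and each agent observes his pair $(x,m)$.
\item The agents act simultaneously and collect their payoffs.
\end{enumerate}

\subsection{Equilibrium Definition}

\begin{definition}
An equilibrium is a measurable attack probability $a(x,m)$, with aggregate attack $n(\omega)=\E[a|\omega]$, such that almost surely $a=1$ when $\E[u(\theta,n)|x,m]<0$, and $a=0$ when this expectation is positive.
\end{definition}

Starting from $a_0\equiv1$, set
\begin{equation}\label{eq:iter}
n_j=\E[a_j|\omega],\qquad a_{j+1}=\1\{\E[u(\theta,n_j)|x,m]\le0\}.
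\end{equation}
By induction, the $a_j$ decrease and bound every equilibrium from above. Call the limits $a^*$ and $n^*$. Right-continuity gives $u(\theta,n_j)\uparrow u(\theta,n^*)$, so
\begin{equation}\label{eq:worst}
a^*=\1\{\E[u(\theta,n^*)|x,m]\le0\}.
\end{equation}
Thus $a^*$ is an equilibrium, and it is the worst one for the designer.

A \emph{rule} is a measurable function $\alpha:\R\to[0,1]$ that equals zero for $\theta\le0$ and one for $\theta>1$. We identify rules that agree almost everywhere. A policy \emph{implements} the rule
\[
\alpha(\theta)=\Pr\big(u(\theta,n^*)>0\mid\theta\big),
\]
and its value is $\int v\alpha\,dF$. Let $V^{\rm pub}\le V^{\rm priv}\le V^{\rm all}$ be the suprema of this value over public, private and all policies.

\section{Private Communication}\label{sec:private}

We proceed in three steps. Proposition \ref{prop:nec} derives one constraint for every set of signals. Lemma \ref{lem:threshold} reduces these constraints to a one-dimensional family. Proposition \ref{prop:impl} implements every rule that satisfies them with some slack. Together they yield the two theorems that close the section.

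\subsection{Coalitions of Pessimists}

For a rule $\alpha$ and a Borel set $B$ of signals, let
\[
\Gamma_\alpha(B)=\int\alpha(\theta)\Psi\big(\theta,P(B|\theta)\big)\,dF(\theta),
\qquad
M_\alpha(B)=\int\alpha(\theta)P(B|\theta)\,dF(\theta).
\]
Suppose that only the agents in $B$ attack and that they switch to support in turn, each expecting those behind him to keep attacking. Then $\Gamma_\alpha(B)$ is their total expected payoff, with states weighted by $\alpha$.

\begin{proposition}\label{prop:nec}
If any policy implements $\alpha$, then $\Gamma_\alpha(B)\ge0$ for every Borel set $B$.
\end{proposition}
\begin{proof}See Appendix \ref{app:nec}.\end{proof}

It is not obvious which coalitions are hardest to satisfy. Agents with low signals are the most pessimistic. However, agents with intermediate signals may be concentrated in the same states, and so have more to fear from one another. The next lemma shows that it is enough to check the pessimists.

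\begin{lemma}\label{lem:threshold}
Let $\eta\ge0$. If $\Gamma_\alpha(B)\ge\eta M_\alpha(B)$ for every half-line $B=(-\infty,k]$, then the same inequality holds for every Borel set $B$.
\end{lemma}
\begin{proof}See Appendix \ref{app:threshold}.\end{proof}

Accordingly, define
\begin{equation}\label{eq:H}
H_\alpha(k)=\int\alpha(\theta)\Psi\big(\theta,P(k|\theta)\big)\,dF(\theta),\qquad k\in(-\infty,\infty],
\end{equation}
and call $\alpha$ \emph{feasible} if $H_\alpha(k)\ge0$ for all $k$. The function $H_\alpha$ is continuous, including at $k=\infty$, and it tends to zero as $k\to-\infty$.

\subsection{A Slightly Biased Index}

For a rule $\alpha$ and a number $\lambda\in(0,1)$, the \emph{index policy} $(\alpha,\lambda)$ operates as follows:
\begin{enumerate}
\item The designer publicly announces ``pass'' with probability $\alpha(\theta)$, and ``fail'' otherwise.
\item After a pass, she draws an exponential index $\xi$. Its rate is $\lambda$ if $\theta\le1$, and $\lambda(1-\lambda)$ if $\theta>1$.
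\item She privately tells agent $i$ the number $\xi+e_i$, where the $e_i$ are independent and uniform on $[0,1]$.
\end{enumerate}

\begin{proposition}\label{prop:impl}
Suppose that $\Gamma_\alpha(B)\ge\eta M_\alpha(B)$ for every Borel set $B$, where $\eta>0$. If $0<\lambda<\eta/(2\|u\|)$, the index policy $(\alpha,\lambda)$ implements $\alpha$. In its worst equilibrium, almost all agents support after a pass and attack after a fail.
\end{proposition}
\begin{proof}See Appendix \ref{app:impl}.\end{proof}

The two laws of $\xi$ are within $\lambda$ of each other in total variation. Even an observer of all the messages would therefore learn almost nothing beyond the grade. Still, a sufficiently high reading convinces an agent that the regime is safe, and support spreads downward from there. Pessimists need higher readings than optimists do, but each agent makes this adjustment himself. The designer does not have to know who is who.

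\subsection{Characterization of the Optimum}

\begin{theorem}\label{thm:main}
Every implementable rule is feasible, and every feasible rule is an $L^1(F)$ limit of rules implemented by index policies. Consequently,
\begin{equation}\label{eq:LP}
V^{\rm priv}=V^{\rm all}=\max\Big\{\int v\alpha\,dF:\ \alpha\text{ is a rule and }H_\alpha(k)\ge0\text{ for all }k\Big\}.
\end{equation}
\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

The program has an explicit solution when stronger regimes are weakly more valuable. This includes the case in which the designer maximizes the probability of survival. Define
\begin{equation}\label{eq:cutoff}
\theta^*=\min\Big\{t\in[0,1]:\ \int_t^\infty\Psi\big(\theta,P(k|\theta)\big)\,dF(\theta)\ge0\text{ for all }k\Big\}.
\end{equation}
The set in \eqref{eq:cutoff} is closed and contains $1$, so the minimum exists.

\begin{theorem}\label{thm:cutoff}
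We have $\theta^*<1$. For each $t\in(\theta^*,1]$, the index policy $(\1_{\theta>t},\lambda)$ implements $\1_{\theta>t}$ for all sufficiently small $\lambda$. If $v$ is positive and nondecreasing, then $\1_{\theta>\theta^*}$ is the unique solution of \eqref{eq:LP}, and
\[
V^{\rm priv}=V^{\rm all}=\int_{\theta^*}^\infty v\,dF .
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:cutoff}.\end{proof}

\section{Public Communication and the Designer's Welfare}\label{sec:public}

The function $H_\alpha$ also shows what is lost without private messages. They require it to be \emph{nonnegative}, whereas public messages require it to be \emph{nondecreasing}. The latter is essentially the marginal-agent constraint of \citet{IP}, which we rederive for completeness.

\begin{proposition}\label{prop:public}
If a public policy implements $\alpha$, then $H_\alpha$ is nondecreasing. If $v$ is positive and nondecreasing and $\theta^*>0$, then $V^{\rm pub}<V^{\rm priv}$.
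\end{proposition}
\begin{proof}See Appendix \ref{app:public}.\end{proof}

To measure the gap, take the canonical game \eqref{eq:canon} with $v\equiv1$ and a Lipschitz prior density $f$. Let $x=\theta+\sigma\varepsilon$, where $\varepsilon$ has a positive log-concave density $g$ on $\R$ and distribution function $G$. Put
\[
V^0=1-F(c),\qquad K(z)=\min\{c,G(z)\}-cG(z),\qquad \kappa=\int_\R K(z)\,dz .
\]
Here $K>0$ and $\kappa<\infty$. For standard normal noise, $\kappa=g(G^{-1}(c))$.

\begin{theorem}\label{thm:noise}
In this setting, the following hold as $\sigma\to0$.
\begin{enumerate}
\item The optimal cutoff is $\theta^*=c-\sqrt{2\kappa\sigma}+o(\sqrt\sigma)$, so that
\[
V^{\rm priv}=V^0+f(c)\sqrt{2\kappa\sigma}+o(\sqrt\sigma).
\]
\item The optimal public value is
\[
V^{\rm pub}=V^0+f(c)\sqrt{\pi\kappa\sigma/2}+o(\sqrt\sigma).
\]
\item Silence yields $V^0+O(\sigma)$. The supremum over $t$ of the value of publicly announcing whether $\theta>t$ is $V^0+o(\sqrt\sigma)$.
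\end{enumerate}
In particular, the ratio of the public gain over silence to the private gain over silence tends to $\sqrt\pi/2$.
\end{theorem}
\begin{proof}See Appendix \ref{app:noise}.\end{proof}

For intuition, when $k$ is slightly below $c$, the quantity $H_\alpha(k)/f(c)$ is approximately
\[
\kappa\sigma\,\alpha(k)-\int_0^k(c-\theta)\alpha(\theta)\,d\theta .
\]
Nonnegativity allows the designer to save every regime in a window of width $\sqrt{2\kappa\sigma}$ below $c$. Monotonicity forces the pass probability to fall at least as fast as $\exp(-(c-\theta)^2/(2\kappa\sigma))$. The number $\sqrt\pi/2$ is the area under this half-Gaussian curve divided by the width of the window. The proof shows that a slightly shifted and truncated version of the curve is an implementable public test.

\section{Applications and Extensions}\label{sec:ext}

\subsection{Stress Tests}

Interpret the agents as a bank's short-term creditors. \citet{IP} find that a supervisor who speaks only in public may wish to fail a bank while passing a weaker one. Theorem \ref{thm:cutoff} shows that, under our assumptions, this motive disappears once she can speak privately. A single standard is then optimal.

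When private messages are prohibited, Theorem \ref{thm:noise} describes a substitute for well-informed markets. The supervisor uses a gray zone in which the chance of passing rises smoothly with the bank's strength. This recovers almost nine tenths of the attainable gain.

\subsection{Uncertainty about the Agents' Information}

The designer may not know how well informed the agents are. It is enough for her to know an upper bound.

\begin{proposition}\label{prop:garble}
Let $p'$ be a positive, bounded and continuous signal density that is a Blackwell garbling of $p$. An index policy satisfying the hypotheses of Proposition \ref{prop:impl} under $p$ implements the same rule under $p'$. If $p'$ also has the MLRP, its cutoff \eqref{eq:cutoff} is at most that of $p$.
\end{proposition}
\begin{proof}See Appendix \ref{app:garble}.\end{proof}

\section{Conclusion}\label{sec:conc}

We characterized what unrestricted disclosure can guarantee in a global game with privately informed agents. The only constraints come from coalitions of pessimists. A cutoff grade and a slightly biased private index approach the optimum, and the designer needs no knowledge of individual signals.

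The optimal value is a supremum, and we do not claim that a policy attains it. Our designer cares about survival and not about the size of the attack. Objectives that depend on that size may call for partial coordination, and they are not covered here.

\appendix

\section{Proofs}

We use two standard consequences of the MLRP. Signals increase with $\theta$ in the sense of first-order stochastic dominance. Under any prior, posteriors increase with $x$ in the same sense.

\subsection{Proof of Proposition \ref{prop:nec}}\label{app:nec}

Fix $B$. With the notation of \eqref{eq:iter}, put
\[
N_j=n^*+\E[\1_{x\in B}(a_j-a^*)|\omega],\qquad d=\E[\1_{x\in B}(1-a^*)|\omega].
\]
Then $N_j\le n_j$, and $N_j$ decreases from $n^*+d$ to $n^*$. Since $u$ is nonincreasing in $n$,
\begin{align*}
\E\big[\Psi(\theta,N_j)-\Psi(\theta,N_{j+1})\big]
&\ge\E\big[u(\theta,n_j)(N_j-N_{j+1})\big]\\
&=\E\big[u(\theta,n_j)\1_{x\in B}(a_j-a_{j+1})\big]\ge0 .
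\end{align*}
The last inequality follows by conditioning on $(x,m)$, because $a_j>a_{j+1}$ implies $\E[u(\theta,n_j)|x,m]>0$. Summing over $j$ gives
\begin{equation}\label{eq:tele}
\E\int_{n^*}^{n^*+d}u(\theta,n)\,dn\ge0 .
\end{equation}

When the regime collapses, the inner integral is nonpositive. Suppose that it survives, and put $q=P(B|\theta)$. Then $0\le q-d=\E[\1_{x\in B}a^*|\omega]\le n^*$, and $u(\theta,\cdot)>0$ on $[0,n^*]$. Hence
\[
\int_{n^*}^{n^*+d}u(\theta,n)\,dn\le\int_{q-d}^{q}u(\theta,n)\,dn\le\Psi(\theta,q).
\]
The left side of \eqref{eq:tele} is therefore at most $\Gamma_\alpha(B)$. \qed

\subsection{Proof of Lemma \ref{lem:threshold}}\label{app:threshold}

We first record a version of the belief constraint of \citet{SS}. Let $\Lambda(y)=\min\{1,y^+\}$. For a Borel set $B$ and a measurable function $h:B\to\R$, define
\[
N_{B,h}(\theta,\xi)=\int_Bp(x|\theta)\Lambda(h(x)-\xi)\,dx,\qquad\xi\in\R .
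\]
As a function of $\xi$, this is Lipschitz and falls from $P(B|\theta)$ to zero. Its derivative is almost everywhere $-\int_Bp(x|\theta)\1_{h(x)-1<\xi<h(x)}\,dx$. Fubini's theorem and a change of variables give
\begin{equation}\label{eq:rank}
\int_Bp(x|\theta)\int_{h(x)-1}^{h(x)}u\big(\theta,N_{B,h}(\theta,\xi)\big)\,d\xi\,dx=\Psi\big(\theta,P(B|\theta)\big).
\end{equation}

Next, $|\Gamma_\alpha(B)-\Gamma_\alpha(B')|\le\|u\|M_\alpha(B\triangle B')$. By approximation, it suffices to treat a set $B$ that is a union of cells of a partition of $\R$ into nondegenerate intervals $I_1<\dots<I_J$. The hypothesis extends to $B=\R$ by continuity, so assume $J\ge2$.

For $d\in[0,1]^{J-1}$, let $h$ equal $h_j=\sum_{l=j}^{J-1}d_l$ on $I_j$, with $h_J=0$. Write $N=N_{\R,h}$ and define
\[
r_j(d)=\frac1{M_\alpha(I_j)}\int\alpha(\theta)P(I_j|\theta)\int_0^1u\big(\theta,N(\theta,h_j-e)\big)\,de\,dF(\theta).
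\]
These functions have two properties.

First, they are continuous in $d$. For fixed $\theta$, the function $N(\theta,h_j-e)$ is continuous in $d$ and strictly increasing in $e\in(0,1)$. It therefore meets the countably many discontinuities of $u(\theta,\cdot)$ at only countably many $e$, and dominated convergence applies.

Second, $d_j=0$ implies $r_{j+1}(d)\ge r_j(d)$. Indeed, $h$ is nonincreasing, so $N$ is nonincreasing in $\theta$. When $h_j=h_{j+1}$, the numbers $r_j$ and $r_{j+1}$ are thus expectations of the same nondecreasing function of $\theta$. They are taken under the posteriors given $I_j$ and $I_{j+1}$ from the prior proportional to $\alpha f$, and these posteriors are ordered by the MLRP.

By Brouwer's theorem, the map
\[
d\longmapsto\big(\Lambda(d_j+r_{j+1}(d)-r_j(d))\big)_{j<J}
\]
has a fixed point in $[0,1]^{J-1}$. There, $d_j=1$ implies $r_{j+1}\ge r_j$, and $0<d_j<1$ implies $r_{j+1}=r_j$. If $d_j=0$, the fixed-point condition gives $r_{j+1}\le r_j$, so the second property again gives equality. Let $l$ be the first index with $d_l=1$, or $l=J$ if there is none. Then
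\[
r_1=\dots=r_l\le r_{l+1}\le\dots\le r_J .
\]

Let $L=I_1\cup\dots\cup I_l$. If $j\le l<j'$ and $\xi>h_j-1$, then $\xi>h_{j'}$. Hence $N=N_{L,h}$ at all arguments that enter $r_1,\dots,r_l$. By \eqref{eq:rank},
\[
r_1M_\alpha(L)=\Gamma_\alpha(L)\ge\eta M_\alpha(L).
\]
Thus every $r_j$ is at least $\eta$. Finally, $N_{B,h}\le N$, so \eqref{eq:rank} gives
\[
\Gamma_\alpha(B)\ge\sum_{I_j\subseteq B}r_jM_\alpha(I_j)\ge\eta M_\alpha(B).
\]
This proves the lemma. \qed

\subsection{Proof of Proposition \ref{prop:impl}}\label{app:impl}

A fail reveals that $\theta\le1$, so $u(\theta,1)\le0$. The iteration \eqref{eq:iter} then stays at a full attack, and the regime collapses.

Now consider a pass. Write $d\mu=\alpha\,dF$, and let $\phi(\xi|\theta)$ be the density of the index. Against an aggregate attack $n(\theta,\xi)$, the expected payoff from support for an agent with signal $x$ and reading $m>0$ has the sign of
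\[
D(x,m;n)=\int p(x|\theta)\int_{(m-1)^+}^{m}u\big(\theta,n(\theta,\xi)\big)\phi(\xi|\theta)\,d\xi\,d\mu(\theta).
\]
This is continuous in $m$. By \eqref{eq:worst}, we may take $a^*(x,m)=\1\{D(x,m;n^*)\le0\}$.

\emph{Step 1: high readings induce support.} For $m\ge1$,
\[
D(x,m;n^*)\ge\lambda(1-\lambda)e^{-\lambda(1-\lambda)m}\int_{\theta>1}p(x|\theta)u(\theta,1)\,d\mu
-\lambda e^{-\lambda(m-1)}\|u\|\int p(x|\theta)\,d\mu .
\]
For each $x$, the right side is positive for all large $m$.

\emph{Step 2: the marginal attackers.} Let $B$ be the set of $x$ for which $\{m>0:a^*(x,m)=1\}$ has positive Lebesgue measure. For $x\in B$, let $h(x)$ be the essential supremum of that set. By Step 1, $0<h(x)<\infty$. Both $B$ and $h$ are measurable, since for $t\ge0$ the set $\{x\in B:h(x)>t\}$ equals $\{x:\int_t^\infty a^*(x,m)\,dm>0\}$.

Put $N=N_{B,h}$. Then $n^*\le N$, so $D(x,m;N)\le0$ whenever $a^*(x,m)=1$. By continuity,
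\begin{equation}\label{eq:marg}
D(x,h(x);N)\le0\qquad\text{for all }x\in B .
\end{equation}

\emph{Step 3: removing the weights.} Let $\beta(\theta)$ equal $1$ for $\theta\le1$ and $1-\lambda$ for $\theta>1$. For $\xi\ge0$ we have $\phi(\xi|\theta)\ge\beta(\theta)\lambda e^{-\lambda\xi}$. Equality holds unless $\theta>1$, in which case $u>0$. So \eqref{eq:marg} implies
\[
\int_{(h(x)-1)^+}^{h(x)}Q_x(\xi)e^{-\lambda\xi}\,d\xi\le0,
\qquad\text{where }Q_x(\xi)=\int\beta(\theta)p(x|\theta)u\big(\theta,N(\theta,\xi)\big)\,d\mu .
\]
The function $Q_x$ is nondecreasing on $\R$. If $h(x)<1$, the inequality forces $Q_x(0)\le0$, and hence $Q_x\le0$ on $[h(x)-1,0]$. In every case, the inequality therefore holds with lower limit $h(x)-1$.

Multiply it by $e^{\lambda(h(x)-1)}$. On the range of integration, the weights $\beta(\theta)e^{-\lambda(\xi-h(x)+1)}$ lie in $[1-2\lambda,1]$. Replacing them by one yields
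\[
\int p(x|\theta)\int_{h(x)-1}^{h(x)}u\big(\theta,N(\theta,\xi)\big)\,d\xi\,d\mu\le2\lambda\|u\|\int p(x|\theta)\,d\mu .
\]

\emph{Step 4: summing over signals.} Integrate over $x\in B$ and apply \eqref{eq:rank}. This gives
\[
\eta M_\alpha(B)\le\Gamma_\alpha(B)\le2\lambda\|u\|M_\alpha(B).
\]
Hence $M_\alpha(B)=0$, and $n^*=0$ almost surely after a pass. A pass reveals that $\theta>0$, so the regime survives. The MLRP was not used in this proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Write $\psi_k(\theta)=\Psi(\theta,P(k|\theta))$ for $k\in(-\infty,\infty]$. Note that $\psi_k(\theta)>0$ for $\theta>1$.

\begin{lemma}\label{lem:aux}
\begin{enumerate}
\item[(a)] If $0<\theta<\theta'$ and $\min\{\psi_k(\theta),\psi_k(\theta')\}<0$, then $\psi_k(\theta)<\psi_k(\theta')$.
\item[(b)] For each $t>0$, there are $k_0\in\R$ and $\eta_0>0$ such that $\psi_k(\theta)\ge\eta_0P(k|\theta)$ whenever $\theta\ge t$ and $k\le k_0$.
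\item[(c)] Suppose that a rule $\alpha$ vanishes below some $t>0$ and that $H_\alpha>0$ on $(-\infty,\infty]$. Then the index policy $(\alpha,\lambda)$ implements $\alpha$ for all small $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The claim is immediate if $\psi_k(\theta')\ge0$. Otherwise, let $q=P(k|\theta)$ and $q'=P(k|\theta')$, so that $q\ge q'$. The function $\Psi(\theta',\cdot)$ is concave, vanishes at zero and is negative at $q'$. Therefore
\[
\Psi(\theta,q)\le\Psi(\theta',q)\le\Psi(\theta',q')<0 .
\]
The first inequality is strict by Assumption \ref{ass:u}(iii).

(b) By right-continuity, there is $q_0>0$ with $\eta_0:=u(t,q_0)>0$. Choose $k_0$ with $P(k_0|t)\le q_0$. For $\theta\ge t$ and $k\le k_0$, we have $u(\theta,\cdot)\ge\eta_0$ on $[0,P(k|\theta)]$.

(c) Part (b) gives $H_\alpha(k)\ge\eta_0M_\alpha((-\infty,k])$ for $k\le k_0$. On the compact set $[k_0,\infty]$, the function $H_\alpha$ has a positive minimum, while $M_\alpha\le1$. So Lemma \ref{lem:threshold} applies with some $\eta>0$, and Proposition \ref{prop:impl} gives the claim.
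\end{proof}

Implementable rules are feasible by Proposition \ref{prop:nec}. Conversely, let $\alpha$ be feasible and $\delta\in(0,1)$. We claim that $\alpha\1_{\theta>\delta}$ is feasible. Its constraint at $k$ is immediate if $\psi_k\ge0$ on $(\delta,\infty)$. Otherwise, part (a) gives $\psi_k<0$ on $(0,\delta]$, and removing these states can only raise $H_\alpha(k)$.

It follows that the rule
\[
\alpha_\delta=(1-\delta)\alpha\1_{\theta>\delta}+\delta\1_{\theta>1}
\]
satisfies the hypotheses of part (c). It is therefore implemented by an index policy, and $\alpha_\delta\to\alpha$ in $L^1(F)$ as $\delta\to0$. The maximum in \eqref{eq:LP} exists because the feasible rules form a weak$^*$ compact subset of $L^\infty(F)$. \qed

\subsection{Proof of Theorem \ref{thm:cutoff}}\label{app:cutoff}

Write $H_t$ for $H_\alpha$ when $\alpha=\1_{\theta>t}$. Let $t\in(\theta^*,1]$ and fix $k$. If $\psi_k\ge0$ on $(t,\infty)$, then $H_t(k)>0$. Otherwise, Lemma \ref{lem:aux}(a) gives $\psi_k<0$ on $(\theta^*,t]$, so $H_t(k)>H_{\theta^*}(k)\ge0$. Lemma \ref{lem:aux}(c) now proves the implementation claim.

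If $\theta^*=0$, the remaining claims are immediate. Suppose that $\theta^*>0$. We show that
\begin{equation}\label{eq:bind}
H_{\theta^*}(\bar k)=0\quad\text{for some }\bar k\in(-\infty,\infty].
\end{equation}
Take $k_0$ from Lemma \ref{lem:aux}(b) with $t=\theta^*/2$. The constraints with $k\le k_0$ hold for every cutoff above $\theta^*/2$. If \eqref{eq:bind} failed, $H_{\theta^*}$ would have a positive minimum on $[k_0,\infty]$. Since $|\psi_k|\le\|u\|$, a slightly lower cutoff would then be feasible, contradicting \eqref{eq:cutoff}. This proves \eqref{eq:bind}. As $H_1>0$, it also shows that $\theta^*<1$.

Put $\psi=\psi_{\bar k}$ and $\alpha^*=\1_{\theta>\theta^*}$. By \eqref{eq:bind}, $\psi$ is negative somewhere above $\theta^*$. Lemma \ref{lem:aux}(a) then shows that $\psi(\theta^*)<0$, and that $\psi(\theta)-\psi(\theta^*)$ has the strict sign of $\theta-\theta^*$ for $\theta>0$. For any feasible rule $\alpha\ne\alpha^*$,
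\[
0\le H_\alpha(\bar k)=\int(\alpha-\alpha^*)\psi\,dF<\psi(\theta^*)\int(\alpha-\alpha^*)\,dF .
\]
Thus $\int(\alpha-\alpha^*)\,dF<0$. If $v$ is positive and nondecreasing, it follows that
\[
\int v(\alpha-\alpha^*)\,dF\le v(\theta^*)\int(\alpha-\alpha^*)\,dF<0 .
\]
Hence $\alpha^*$ is the unique solution. \qed

\subsection{Proof of Proposition \ref{prop:public}}\label{app:public}

For a finite measure $\mu$ on states, define
\[
U_\mu(k)=\int u\big(\theta,P(k|\theta)\big)p(k|\theta)\,d\mu(\theta).
\]
We write $U_\rho$ when $\mu$ has density $\rho$. The following fact is standard in global games.

\begin{lemma}\label{lem:pub}
Suppose that a public message leads to a posterior proportional to $\mu$. In the worst equilibrium, an agent attacks if and only if $x\le k^*$, for some $k^*\in[-\infty,\infty]$. If $U_\mu(k)\le0$, then $k^*\ge k$. If $k^*$ is finite, then $U_\mu(k^*)\le0$.
\end{lemma}

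\begin{proof}
If $a_j=\1_{x\le k_j}$, then $u(\theta,P(k_j|\theta))$ is nondecreasing in $\theta$. Its posterior expectation is continuous and nondecreasing in $x$, so $a_{j+1}$ has the same form. The thresholds decrease to a limit $k^*$. If $U_\mu(k)\le0$ and $k_j\ge k$, the agent with signal $k$ has a nonpositive payoff against $a_j$, so $k_{j+1}\ge k$. For the last claim, the agent with signal $k^*$ has a nonpositive payoff against every $a_j$, and we let $j\to\infty$.
\end{proof}

After such a message, the regime survives on $S=\{\theta:u(\theta,P(k^*|\theta))>0\}$. For every $k\in\R$,
\[
\int_Su\big(\theta,P(k|\theta)\big)p(k|\theta)\,d\mu\ge0 .
\]
Indeed, if $k\le k^*$, the integrand is positive on $S$. If $k>k^*$, then $U_\mu(k)>0$ and the integrand is nonpositive outside $S$. Averaging over messages gives $U_{\alpha f}\ge0$. A change of variables gives $H_\alpha(k)=\int_{-\infty}^kU_{\alpha f}(x)\,dx$, so $H_\alpha$ is nondecreasing.

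The rules with nondecreasing $H_\alpha$ form a weak$^*$ compact set of feasible rules, on which $\int v\alpha\,dF$ attains its maximum. When $\theta^*>0$, this set excludes $\1_{\theta>\theta^*}$: the function $H_{\theta^*}$ is positive for all sufficiently low $k$ by Lemma \ref{lem:aux}(b), yet it vanishes at $\bar k$. By the uniqueness in Theorem \ref{thm:cutoff}, the maximum is strictly below $V^{\rm priv}$. \qed

\subsection{Proof of Theorem \ref{thm:noise}}\label{app:noise}

A Lipschitz density is bounded. A positive log-concave density is continuous, has exponentially decaying tails and generates a location family with the MLRP. Write $z_s=G^{-1}(s)$.

For $\theta>0$, we have $\Psi(\theta,q)=\min\{\theta,q\}-cq$. With $z=(k-\theta)/\sigma$, this gives
\begin{equation}\label{eq:split}
\psi_k(\theta)=K(z)+\Delta(\theta,G(z)),\qquad
\Delta(\theta,q)=\min\{\theta,q\}-\min\{c,q\}\ge-(c-\theta)^+ .
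\end{equation}

\emph{Step 1: the optimal cutoff.} Fix $a>0$ and let $t=c-a\sqrt\sigma$. At $k=c+\sigma z_c$, we have $\Delta=-(c-\theta)^+$, and so
\[
H_t(k)\le\sigma\int K(z)f(k-\sigma z)\,dz-\int_t^c(c-\theta)\,dF=\sigma f(c)\big(\kappa-a^2/2+o(1)\big).
\]
If $a^2>2\kappa$, the cutoff $t$ is infeasible for small $\sigma$. Theorem \ref{thm:cutoff} then gives $\theta^*>t$.

Now let $a^2<2\kappa$, and suppose that $H_t(k_\sigma)<0$ along a sequence $\sigma\to0$. Lemma \ref{lem:aux}(a) gives $\psi_{k_\sigma}(t)<0$, that is, $G((k_\sigma-t)/\sigma)>t/c$. Hence $(k_\sigma-t)/\sigma\to\infty$. After passing to a subsequence, one of two cases holds.

In the first, $k_\sigma\ge c+2\delta$ for some $\delta\in(0,1-c)$. Then $\Delta=\theta-c$ on $[c,c+\delta]$ for small $\sigma$, so $H_t(k_\sigma)\ge\int_c^{c+\delta}(\theta-c)\,dF-O(\sigma)>0$. In the second, $k_\sigma\to c$, and
\[
\frac{H_t(k_\sigma)}\sigma\ge\int_{-\infty}^{(k_\sigma-t)/\sigma}K(z)f(k_\sigma-\sigma z)\,dz-\frac1\sigma\int_t^c(c-\theta)\,dF\longrightarrow f(c)(\kappa-a^2/2)>0 .
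\]
Both cases are contradictions. Thus $\theta^*\le t$ for small $\sigma$, which proves part 1.

\emph{Step 2: an upper bound for public policies.} Take any sequence $\sigma\to0$ and any rules $\alpha_\sigma$ implemented by public policies. Define the uniformly bounded functions
\[
r_\sigma(y)=\alpha_\sigma(c-\sqrt\sigma y)f(c-\sqrt\sigma y)/f(c).
\]
The value of $\alpha_\sigma$ is at most $V^0+f(c)\sqrt\sigma\int_0^\infty r_\sigma$.

For $y\ge0$ in a bounded set, let $\tau=c-\sqrt\sigma y$ and $k=\tau+\sigma z_c$. In \eqref{eq:split}, the term $\Delta$ equals $\theta-c$ for $\theta\le\tau$, equals $-(G(z)-\theta)^+$ for $\tau<\theta<c$, and vanishes for $\theta\ge c$. In the middle range, its absolute value is at most $\sqrt\sigma y$, and it vanishes unless $\theta<\tau+\sigma(z_c-z_\tau)$. That range therefore contributes $o(\sigma)$. We obtain
\begin{equation}\label{eq:scaled}
\frac{H_{\alpha_\sigma}(k)}{\sigma f(c)}=\int K(z)\,r_\sigma\big(y+\sqrt\sigma(z-z_c)\big)\,dz-\int_y^\infty y'r_\sigma(y')\,dy'+o(1),
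\end{equation}
uniformly for bounded $y\ge0$. Taking $y=0$ and using $H_{\alpha_\sigma}\ge0$, we see that the integrals $\int_0^\infty yr_\sigma(y)\,dy$ are bounded.

Pass to a subsequence along which $r_\sigma\to r$ weak$^*$ in $L^\infty(\R)$. Continuity of $f$ gives $0\le r\le1$, and the moment bound gives $\int_0^\infty r_\sigma\to\int_0^\infty r$. Since translation is continuous in $L^1$, the first integral in \eqref{eq:scaled} converges to $\kappa r$ as a distribution in $y$.

By Proposition \ref{prop:public}, the left side of \eqref{eq:scaled} is nonincreasing in $y$. Taking distributional derivatives and passing to the limit gives $\kappa r'+yr\le0$ on $(0,\infty)$. Hence $r(y)e^{y^2/(2\kappa)}$ agrees almost everywhere with a nonincreasing function. As $r\le1$, that function is at most one. Therefore
\[
\int_0^\infty r\le\int_0^\infty e^{-y^2/(2\kappa)}\,dy=\sqrt{\pi\kappa/2}.
\]
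The sequence was arbitrary, so the upper bound in part 2 follows.

\emph{Step 3: silence.} The map $s\mapsto k_s=s+\sigma z_s$ is an increasing bijection from $(0,1)$ to $\R$. Under the attack threshold $k_s$, the regime survives exactly when $\theta>s$. For any density $\rho$,
\begin{equation}\label{eq:U}
U_\rho(k_s)=\int\rho(s+\sigma w)(\1_{w>0}-c)g(z_s-w)\,dw .
\end{equation}
Because $f$ is Lipschitz, uniformly in $s$,
\begin{equation}\label{eq:Uf}
U_f(k_s)=f(k_s)(s-c)+O(\sigma).
\end{equation}
The integrand in \eqref{eq:U} changes sign at $w=0$. So for any nondecreasing $\alpha$ with values in $[0,1]$,
\begin{equation}\label{eq:tilt}
U_{\alpha f}(k_s)\ge\alpha(s)U_f(k_s),
\end{equation}
and the inequality is reversed for nonincreasing $\alpha$.

As $\sigma\to0$, $\Pr(\theta>1|x=2)\to1$. By the MLRP, support is then strictly dominant for all $x\ge2$ when $\sigma$ is small. This remains true after a pass in any test with a nondecreasing pass probability. Since $f$ is bounded away from zero on $[0,2]$, \eqref{eq:Uf} gives a constant $C$ such that, for small $\sigma$,
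\begin{equation}\label{eq:sign}
U_f(k_{c-C\sigma})<0,\qquad U_f(k_s)>0\quad\text{for all }s\in[c+C\sigma,1).
\end{equation}
By Lemma \ref{lem:pub}, silence yields $V^0+O(\sigma)$.

\emph{Step 4: public cutoff tests.} By \eqref{eq:tilt}, \eqref{eq:sign} and Lemma \ref{lem:pub}, announcing whether $\theta>0$ yields at least $V^0-O(\sigma)$.

For the upper bound, fix $a>0$ and put $s=c-a\sqrt\sigma$. Then $U_f(k_s)=-af(c)\sqrt\sigma+o(\sqrt\sigma)$. After an announcement that $\theta\le t$, the reversed form of \eqref{eq:tilt} and Lemma \ref{lem:pub} show that no state below $s$ survives. The same is true after an announcement that $\theta>t$ when $t\le s-a\sqrt\sigma$, because then
\[
U_{f\1_{\theta>t}}(k_s)\le U_f(k_s)+\|f\|\big(1-G(z_s+a/\sqrt\sigma)\big)<0
\]
for small $\sigma$. For larger $t$, that announcement is made only in states above $c-2a\sqrt\sigma$. So, whatever $t$ is, no state below $c-2a\sqrt\sigma$ survives. Since $a$ is arbitrary, part 3 follows.

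\emph{Step 5: an asymptotically optimal public test.} Fix $\delta,Y>0$. Set $c'=c+\delta\sqrt\sigma$ and $t=c'-Y\sqrt\sigma$. Publicly announce a pass with probability
\[
\alpha(\theta)=\gamma(\theta)\1_{\theta>t},\qquad
\gamma(\theta)=\exp\Big(-\frac{((c'-\theta)^+)^2}{2\kappa\sigma}\Big).
\]
We claim that, for small $\sigma$, $U_{\alpha f}(k_s)>0$ for all $s\in(0,1)$. This is immediate for $s\le t$. For $s\ge c'$, it follows from \eqref{eq:tilt} and \eqref{eq:sign}.

Let $s\in[t,c']$. The truncation removes only negative terms, so $U_{\alpha f}(k_s)\ge U_{\gamma f}(k_s)$. Put $b=(c'-s)/\kappa=O(\sqrt\sigma)$. The function $\log\gamma$ is concave, and its derivative is Lipschitz with constant $1/(\kappa\sigma)$. Hence
\[
bw-\frac{\sigma w^2}{2\kappa}\le\log\frac{\gamma(s+\sigma w)}{\gamma(s)}\le bw ,
\]
and so $\gamma(s+\sigma w)/\gamma(s)=1+bw+O(\sigma w^2e^{b|w|})$. Substitute this into \eqref{eq:U}. Since $f$ is Lipschitz and $g$ has exponential tails,
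\[
\frac{U_{\gamma f}(k_s)}{\gamma(s)f(s)}=s-c+b\int w(\1_{w>0}-c)g(z_s-w)\,dw+O(\sigma),
\]
uniformly in $s\in[t,c']$. The integral equals $(1-c)\E(z_s-\varepsilon)^++c\,\E(\varepsilon-z_s)^+$. It converges uniformly to
\[
(1-c)\int_{-\infty}^{z_c}G+c\int_{z_c}^\infty(1-G)=\kappa .
\]
The ratio is therefore $(s-c)+(c'-s)+o(\sqrt\sigma)=\delta\sqrt\sigma+o(\sqrt\sigma)$, which proves the claim.

Agents with $x\ge2$ do not attack after a pass, so $k^*<\infty$. Lemma \ref{lem:pub} and the claim then force $k^*=-\infty$. Every regime that passes survives, and
\[
V^{\rm pub}\ge\int\alpha\,dF=V^0+f(c)\sqrt\sigma\Big(\int_0^Ye^{-y^2/(2\kappa)}\,dy-\delta+o(1)\Big).
\]
Letting $\sigma\to0$, and then $\delta\to0$ and $Y\to\infty$, gives the lower bound in part 2. \qed

\subsection{Proof of Proposition \ref{prop:garble}}\label{app:garble}

Let $T$ be the garbling kernel, and mark quantities computed under $p'$ with a prime. For a Borel set $B$, put $B_r=\{x:T(B|x)>r\}$. Then $P'(B|\theta)=\int_0^1P(B_r|\theta)\,dr$. Since $\Psi(\theta,\cdot)$ is concave, Jensen's inequality gives
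\[
\Gamma'_\alpha(B)-\eta M'_\alpha(B)\ge\int_0^1\big(\Gamma_\alpha(B_r)-\eta M_\alpha(B_r)\big)\,dr .
\]
The hypothesis of Proposition \ref{prop:impl} therefore carries over with the same $\eta$, and the proof of that proposition does not use the MLRP. For the last claim, take $\eta=0$ and $\alpha=\1_{\theta>\theta^*}$. The right side is nonnegative by Lemma \ref{lem:threshold}, so this cutoff remains feasible under $p'$. \qed

\end{document}
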